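\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}
\def\p{\partial}
\def\ka{\kappa}
\def\la{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{The combined effect for radial semilinear wave equations
in four and higher space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small solutions of $u_{tt}-\Delta u=|u_t|^p+|u|^q$ may blow up even though
each nonlinear term alone admits global solutions.
This ``combined effect'' occurs in all space dimensions $n\ge2$,
but the matching existence theorems have been available only for $n\le3$.
We prove them for radial data and $n\ge4$.
The solution is global on and above the curve $(q-1)\{(n-1)p-2\}=4$
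when $p$ and $q$ exceed the Glassey and Strauss exponents,
and the lifespan has the expected sharp order in all the other cases,
including the critical ones.
We assume one condition which reflects the finite smoothness of the nonlinear terms.
It holds along the whole critical curve for $4\le n\le8$,
and along an arc of it for every $n\ge9$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u=A|u_t|^p+B|u|^q & \mbox{in}\quad\R^n\times(0,T),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
with $n\ge4$, $p,q>1$ and $A,B>0$.
The data are smooth, radial and compactly supported, and $\e>0$ is small.
Let $T(\e)$ be the lifespan of energy solutions, which is defined in Section 2. Set
\[
p_G:=\frac{n+1}{n-1},\qquad \Gamma(p,q):=2(q+1)-(n-1)p(q-1),
\]
and let $q_S$ be the positive root of $\Gamma(q,q)=0$.
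Under the smoothness condition
\begin{equation}\label{smooth}
\max\left\{\frac{n-1}{2}-\frac{1}{p-1},\ \frac{n-3}{2}-\frac{2}{q-1}\right\}<\min\{p,q,2\},
\end{equation}
we show that
\begin{equation}\label{global}
T(\e)=\infty\qquad\mbox{if}\quad p>p_G,\quad q>q_S\quad\mbox{and}\quad\Gamma(p,q)\le0,
\end{equation}
and that, for all the other exponents,
\begin{equation}\label{lifespan}
T(\e)\sim{\cal T}(\e,C):=\min\{T_G,T_S,T_*\}.
\end{equation}
The three quantities are
\[
\begin{array}{l}
T_G:=\left\{
\begin{array}{ll}
C\e^{-2(p-1)/\{2-(n-1)(p-1)\}} & \mbox{for}\ p<p_G,\\
\exp(C\e^{-(p-1)}) & \mbox{for}\ p=p_G,
\end{array}\right.\\[12pt]
T_S:=\left\{
\begin{array}{ll}
C\e^{-2q(q-1)/\Gamma(q,q)} & \mbox{for}\ q<q_S,\\
\exp(C\e^{-q(q-1)}) & \mbox{for}\ q=q_S,
\end{array}\right.\\[12pt]
T_*:=C\e^{-2p(q-1)/\Gamma(p,q)}\qquad\mbox{for}\ \Gamma(p,q)>0,
\end{array}
\]
and each of them is $\infty$ in the cases not listed.
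The symbol $\sim$ means that ${\cal T}(\e,C_1)\le T(\e)\le{\cal T}(\e,C_2)$
with positive constants independent of $\e$.
The upper bound needs a sign condition on the data and is known.
The new results are (\ref{global}) and the lower bound in (\ref{lifespan}).

We first recall the equations with a single term.
For $B=0$, the upper bound $T_G$ is due to Zhou \cite{Zhou01}.
Hidano, Wang and Yokoyama \cite{HWY12} proved its sharpness for radial data,
and the global existence for $p_G<p<1+2/(n-2)$.
The existence theory for $n\ge4$ is confined to radial data already for this equation,
see the account in Dai and Wang \cite{DW26}.
For $A=0$ and $n\ge4$, the blow-up was proved by Sideris \cite{Sideris} for $q<q_S$
and by Yordanov and Zhang \cite{YZ06} for $q=q_S$.
The upper bound $T_S$ is found in
Takamura \cite{Takamura15}, Takamura and Wakasa \cite{TW11}, and Zhou and Han \cite{ZH14}.
For the existence part we refer to Lindblad and Sogge \cite{LS96}
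and Georgiev, Lindblad and Sogge \cite{GLS97}.

With both terms present, the minimum of $T_G$ and $T_S$ is not the right answer.
Han and Zhou \cite{HZ14} discovered the third bound $T_*$ for $n\ge2$,
see also Lai and Takamura \cite{LT19} and Ikeda, Sobajima and Wakasa \cite{ISW19}.
It adds the new piece
\begin{equation}\label{curve}
\Gamma(p,q)=0,\qquad p_G<p<q_S,
\end{equation}
to the boundary of the blow-up region. We call (\ref{curve}) the critical curve.
For $n=2,3$, Hidano, Wang and Yokoyama \cite{HWY16} proved (\ref{global})
and the sharpness of $T_*$ without any symmetry,
and Dai, Fang and Wang \cite{DFW19} obtained the sharp lifespan at $q=q_S$ for $n=3$.
These theorems assume $p,q\ge2$, whereas $p<q_S\le2$ along (\ref{curve}) when $n\ge4$.
For $n=1$, the combined effect was established by Morisawa, Sasaki and Takamura \cite{MST},
and extended to terms of product type by Kido, Sasaki, Takamatsu and Takamura \cite{KSTT}.
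To our knowledge, neither the sharpness of $T_*$ nor the criticality of (\ref{curve})
has been proved in any dimension $n\ge4$.

Our starting point is the key idea of \cite{MST,KSTT}.
One subtracts the free wave $\e u^0$ and iterates on the remainder.
The remainder is driven by the nonlinear terms on the thin shell which carries $u^0$.
It is therefore much smaller than $\e$, of order $\e^{\min\{p,q\}}$ in our case,
but it fills the interior of the light cone
and needs a worse weight than its time derivative does.
The balance between the smaller size and the worse weight produces $T_*$.
In \cite{MST,KSTT} the weights are pointwise, as in John \cite{John79}.
For $n\ge4$, the fundamental solution loses derivatives and $|u_t|^p$ has few to spare.
We take instead norms in $t$ along each line $|x|=r$, and put the weights on $r$.
This order of the variables goes back to the smoothing estimates of Kato \cite{Kato66},
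see also Beceanu and Goldberg \cite{BG14}.
After a dyadic decomposition in the frequency of $t$,
all the linear estimates follow from one explicit positive kernel.
The $L^1$ norm in $t$ carries the combined effect,
and a H\"older norm in $t$ controls the focusing at the origin.

We stress two limitations.
Non-radial data are not treated, and no existence result is claimed when (\ref{smooth}) fails.
In particular, a part of (\ref{curve}) is left open for $n\ge9$.

Section 2 contains the preliminaries and the precise theorems.
The existence theorems are proved in Section 3 from three a priori estimates,
which are established in Section 4.
The Appendix recalls the proof of the upper bound.

\section{Preliminaries and main results}

We write $\Box:=\p_t^2-\Delta$, $F(u):=A|u_t|^p+B|u|^q$ and
\[
\ka:=\frac{n-1}{2},\qquad \ell:=\min\{p,q\},\qquad k:=\ka(\ell-1)-1.
\]
After a dilation of $(x,t)$, we may assume that
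\begin{equation}\label{data}
f,g\in C_0^\infty(\R^n),\qquad \mbox{supp}\,f,\ \mbox{supp}\,g\subset\{|x|\le1\}.
\end{equation}
An {\it energy solution} on $[0,T]$ is a function
$u\in C([0,T];H^1)\cap C^1([0,T];L^2)$ which vanishes for $|x|>t+1$,
satisfies $F(u)\in L^1(\R^n\times(0,T))$, takes the given data,
and solves the equation in the sense of distributions.
The lifespan $T(\e)$ is the supremum of all $T$ for which an energy solution exists.

Let $u^0$ be the free wave on $\R^n\times\R$ with data $(f,g)$.
It satisfies the classical estimate (see \cite[Section 6.2]{Hormander})
\begin{equation}\label{free}
|\p_t^ju^0(x,t)|\le C_j(1+|t|+|x|)^{-\ka}\left(1+\big||t|-|x|\big|\right)^{-\ka}
\qquad(j\ge0).
\end{equation}
For $V$ vanishing in $t<0$, we denote by $L(V)$ the solution of $\Box U=V$
which vanishes in $t<0$. A solution of
\begin{equation}\label{integral}
u=\e u^0+L(F(u))\qquad\mbox{for}\ 0\le t\le T
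\end{equation}
is an energy solution if it vanishes for $|x|>t+1$ and $F(u)\in C([0,T];L^2)$.

We shall work on the whole time axis, so that the jump of the source at $t=0$ has to be removed.
The equation prescribes the values of $F(u)$ and $\p_tF(u)$ at $t=0$, namely
\[
\begin{array}{l}
F_0:=A|\e g|^p+B|\e f|^q,\\[3pt]
F_1:=pA|\e g|^{p-2}\e g\,(\e\Delta f+F_0)+qB|\e f|^{q-2}\e f\,\e g.
\end{array}
\]
For a non-integer $s>0$, let $C^s$ be the usual H\"older space.

\begin{prop}\label{prop:Z}
Let $f,g$ be radial with (\ref{data}), and let $1<\alpha<\min\{\ell,2\}$, $0<\e\le1$.
There is a radial function $Z$, supported in $\{|t|\le1,\ |x|\le|t|+1\}$, such that
$\|Z\|_{C^{2+\alpha}(\R^{n+1})}\le C\e^\ell$ and
\[
Z=Z_t=0,\qquad Z_{tt}=F_0,\qquad Z_{ttt}=F_1\qquad\mbox{at}\ t=0.
\]
\end{prop}
\noindent{\bf Proof.}
We have $\|F_0\|_{C^\alpha}+\|F_1\|_{C^{\alpha-1}}\le C\e^\ell$.
For $\psi\in C_0^\infty(\R^n)$, put $S_\psi h(x,t):=\int\psi(y)h(x-ty)dy$.
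This operator is bounded from $C^s(\R^n)$ to $C^s(\R^{n+1})$.
By integration by parts, each first derivative of $t^jS_\psi h$ with $j\ge1$
has the form $t^{j-1}S_{\tilde\psi}h$ with another test function $\tilde\psi$.
Take a radial $\psi$ supported in the unit ball with $\int\psi=1$,
and $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near $0$. Then
\[
Z:=\zeta(t)\left(\frac{t^2}{2}S_\psi F_0+\frac{t^3}{6}S_\psi F_1\right)
\]
has the required support and norm.
It has the required traces because $S_\psi F_0=F_0+o(t)$, $\psi$ being even.
\hfill$\Box$

\vskip10pt
The assertions (\ref{global}) and (\ref{lifespan}) are made precise by the next three theorems.

\begin{thm}\label{thm:global}
Let $n\ge4$ and $A,B\in\R$. Let $f,g$ be radial with (\ref{data}).
Suppose that (\ref{smooth}) holds and that
\[
p>p_G,\qquad q>q_S,\qquad (q-1)\{(n-1)p-2\}\ge4.
\]
Then there is $\e_1>0$ such that (\ref{IVP}) has a radial energy solution
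on $[0,\infty)$ for $0<\e\le\e_1$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $n\ge4$ and $A,B\in\R$. Let $f,g$ be radial with (\ref{data}).
Suppose that (\ref{smooth}) holds.
Then there are $\e_2,c>0$ such that, for $0<\e\le\e_2$,
(\ref{IVP}) has a radial energy solution on $[0,T]$ whenever $T\le{\cal T}(\e,c)$.
\end{thm}

\begin{thm}[known, see the Appendix]\label{thm:upper}
Let $n\ge4$ and $A,B>0$. Let $f,g$ satisfy (\ref{data}), $f,g\ge0$ and $g\not\equiv0$.
Then there are $\e_3,C>0$ such that $T(\e)\le{\cal T}(\e,C)$ for $0<\e\le\e_3$.
\end{thm}

\begin{rem}\rm
Since $\Gamma(p,q)=4-(q-1)\{(n-1)p-2\}$,
the exponents in Theorem \ref{thm:global} are those with ${\cal T}=\infty$.
The curve (\ref{curve}) itself belongs to the region of global existence.
A comparison of the powers shows that $T_*$ is of strictly smaller order
than both $T_G$ and $T_S$ exactly when $\Gamma(p,q)>0$ and $p<q<2p-1$.
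For example, let $n=4$ and $p=7/4$.
Then $T(\e)\sim C\e^{-42}$ for $q=11/5$, although $T_G=T_S=\infty$,
while $T(\e)=\infty$ for $q\ge29/13$.
\end{rem}

\begin{rem}\rm
On the curve (\ref{curve}) we have $p<2$ and $p<q<1+2/\ka$,
so that (\ref{smooth}) reduces to
\[
p+\frac{1}{p-1}>\frac{n-1}{2}.
\]
The left-hand side exceeds $3$ for $p<2$, and exceeds $7/2$ for $p<3/2$.
As $q_S<3/2$ for $n=8$, the whole curve is covered for $4\le n\le8$.
For $n\ge9$, the covered arc contains all the points with $p\le1+2/(n-3)$.
For $n=4$, (\ref{smooth}) holds for all $p>1$ and $q\ge3/2$.
Hence (\ref{global}) is the necessary and sufficient condition
for small radial data in four dimensions, without any restriction on $p$ and $q$.
\end{rem}

Let us also compare Theorem \ref{thm:global} with \cite{HWY12}.
If $B=0$, we are free to choose $q=\max\{p,1+2/\ka\}$.
This gives global radial solutions of $\Box u=A|u_t|^p$ for every $p>p_G$ with
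$\ka-1/(p-1)<\min\{p,2\}$.
The range is wider than $p_G<p<1+2/(n-2)$, and it contains all $p>p_G$ when $n=4,5$.
On the other hand, \cite{HWY12} allows much rougher data than we do.

\section{Proofs of Theorem \ref{thm:global} and Theorem \ref{thm:lower}}

The two theorems are proved together.
By (\ref{smooth}) and $\ka\ge3/2$, we can fix $\alpha$ with
\[
\max\left\{1,\ \ka-\frac{1}{p-1},\ \ka-1-\frac{2}{q-1}\right\}<\alpha<\min\{\ell,2,\ka\}.
\]
Put $\beta_0:=\min\{\ka,\alpha+1\}$. If $\beta\in(\alpha,\beta_0)$ is close to $\beta_0$, then
\begin{equation}\label{d}
d_1:=(p-1)(\ka-\alpha)<1,\qquad d_2:=(q-1)(\ka-\beta)-(\beta-\alpha)<1.
\end{equation}
Indeed, for $\beta=\beta_0$ the number $d_2$ is either negative
or equal to $(q-1)(\ka-1-\alpha)-1$. We fix such a $\beta$.

For a radial function $V$, the symbol $V(r)$ stands for the function
$t\mapsto V(x,t)$ on $\R$ with $|x|=r$. Let $\bar r:=\min\{r,1\}$.
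For a function $\varphi$ of $t\in\R$, we write $|\varphi|_m:=\|\varphi\|_{L^m(\R)}$ and
\[
[\varphi]:=\sup_{t\ne s}\frac{|\varphi'(t)-\varphi'(s)|}{|t-s|^{\alpha-1}},\qquad
[\varphi]_r:=\bar r^{-\alpha}|\varphi|_\infty+[\varphi].
\]
We shall need the inequality
\begin{equation}\label{chain}
[\,|\varphi|^s]_r\le C|\varphi|_\infty^{s-1}[\varphi]_r\qquad\mbox{for}\ s=p,q.
\end{equation}
To see it, note that $\xi\mapsto|\xi|^{s-2}\xi$ is H\"older continuous of order $\alpha-1$
on $|\xi|\le|\varphi|_\infty$, with constant $C|\varphi|_\infty^{s-\alpha}$. Thus
\[
[\,|\varphi|^s]\le C|\varphi|_\infty^{s-1}[\varphi]
+C|\varphi|_\infty^{s-\alpha}|\varphi'|_\infty^\alpha,
\]
and it remains to use the interpolation inequality
$|\varphi'|_\infty^\alpha\le C|\varphi|_\infty^{\alpha-1}[\varphi]$.

The source terms are measured by the norms
\[
\begin{array}{l}
\d\|V\|_1:=\int_0^\infty\rho^\ka[V(\rho)]_\rho\,d\rho,\qquad
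\|V\|_2:=\int_0^\infty\rho^\ka|V(\rho)|_1\,d\rho,\\[10pt]
\d\|V\|_3:=\int_0^1\rho^\ka|V(\rho)|_1\,d\rho+\sup_{\rho\ge1}\rho^{\ka\ell}|V(\rho)|_1,\\[10pt]
\d\|V\|_4:=\int_0^\infty\rho^\ka|e^{-t}V(\rho)|_2\,d\rho.
\end{array}
\]
In the next three propositions, $V$ is radial, vanishes for $t<0$,
and satisfies ${\cal N}:=\|V\|_1+\|V\|_2<\infty$.
We set $U:=L(V)$ and $W:=U_t$.

\begin{prop}\label{prop:high}
The functions $U$ and $W$ are continuous for $r>0$ and of class $C^1$ in $t$.
For $1<m\le\infty$ and $r>0$, they satisfy
\[
|W(r)|_m\le C{\cal N}r^{-\ka}\bar r^{\alpha(1-1/m)},\qquad
[W(r)]+\bar r^{-1}[U(r)]\le C{\cal N}r^{-\ka}.
\]
Moreover,
\[
\begin{array}{ll}
|U(r)|_m\le C{\cal N}r^{-\ka+1/m+\beta(1-1/m)} & \mbox{for}\ r\le1,\\[3pt]
|U(r)|_\infty\le C{\cal N}r^{-\ka}\log(2r) & \mbox{for}\ r\ge1.
\end{array}
\]
\end{prop}

\begin{prop}\label{prop:low}
Suppose that $V=0$ for $r>R$, where $2\le R\le\infty$, and $R<\infty$ if $k\le0$.
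Let $q_*:=q$ if $q\le2$, and $q_*:=1$ if $q>2$. Then
\[
|U(r)|_q\le C\|V\|_3\,r^{-\ka}Q(r)\qquad\mbox{for}\ 1\le r\le R,
\]
where $C$ is independent of $R$ and
\[
Q(r):=\left\{
\begin{array}{ll}
\d r^{1/q}\int_r^{2R}\rho^{-1-k}d\rho & \mbox{if}\ k\le0,\\[8pt]
r^{1/q-k} & \mbox{if}\ 0<k<1/q,\\
\{\log(2r)\}^{1/q_*} & \mbox{if}\ k=1/q,\\
1 & \mbox{if}\ k>1/q.
\end{array}\right.
\]
\end{prop}

\begin{prop}\label{prop:L2}
For $r>0$, we have
\[
|e^{-t}W(r)|_2+\bar r^{-1}|e^{-t}U(r)|_2\le Cr^{-\ka}\|V\|_4.
\]
\end{prop}

These estimates are proved in Section 4.
Let $0<\e\le1$, let $Z$ be as in Proposition \ref{prop:Z}, and let $R\in[2,\infty]$.
With $\chi$ the characteristic function of $\{t>0,\ |x|\le R\}$, we define
\begin{equation}\label{iteration}
V_1:=0,\qquad u_j:=\e u^0+Z+L(V_j),\qquad V_{j+1}:=\chi\,\{F(u_j)-\Box Z\}.
\end{equation}
Since $Z$ has zero Cauchy data and vanishes for $|x|>2$, this means that
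\begin{equation}\label{picard}
u_{j+1}=\e u^0+L(\chi F(u_j))\qquad\mbox{for}\ t\ge0.
\end{equation}
By induction, $u_j=0$ for $t\ge0$ and $|x|>t+1$.
So the cut-off in $x$ has no effect as long as $t\le R-1$.

Let $\eta>0$ be a small number to be fixed below.
For the moment, we assume that $\e$ and $R$ satisfy
\begin{eqnarray}
&&\e^{p-1}\int_1^{2R}\rho^{-\ka(p-1)}d\rho\le\eta,\label{condi1}\\
&&\e^{q-1}\int_1^{2R}\rho^{-\ka(q-1)}\log^q(2\rho)\,d\rho\le\eta,\label{condi2}\\
&&\e^{\ell(q-1)}\sup_{1\le r\le R}r^{-\ka(q-\ell)}Q(r)^q\le\eta.\label{condi3}
\end{eqnarray}
The first two conditions give $\e^{p-1}+\e^{q-1}\le C\eta$, and $R<\infty$ if $k\le0$.
From now on, $C$ is independent of $\e,R,j,\eta$ and of the constant $N$ below.

\vskip10pt\noindent
{\bf The boundedness of the sequence $\{V_j\}$.}
\par
We show by induction that
\begin{equation}\label{bound}
\|V_j\|_1\le\e,\qquad\|V_j\|_3\le N\e^\ell
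\end{equation}
with a suitable constant $N$. Assume (\ref{bound}) for some $j$.
By (\ref{condi1}) if $\ell=p$, and by (\ref{condi2}) if $\ell=q$,
\[
\|V_j\|_2\le N\e^\ell\left(1+\int_1^R\rho^{-\ka(\ell-1)}d\rho\right)\le CN\eta\,\e\le\e,
\]
provided $CN\eta\le1$. Thus Proposition \ref{prop:high} applies with ${\cal N}\le2\e$.
By (\ref{free}), $\ka>1$ and Proposition \ref{prop:Z},
the function $u_1=\e u^0+Z$ satisfies
\[
|u_1(r)|_m+|\p_tu_1(r)|_m+[u_1(r)]+[\p_tu_1(r)]\le C\e(1+r)^{-\ka}
\quad(1\le m\le\infty).
\]
Write $u=u_j$. Recalling $1<\alpha<\beta<\min\{\ka,\alpha+1\}$, we obtain for $r\le1$
\begin{equation}\label{inner}
\begin{array}{ll}
|u_t(r)|_\infty\le C\e r^{\alpha-\ka}, & |u(r)|_\infty\le C\e r^{\beta-\ka},\\[2pt]
[u_t(r)]_r\le C\e r^{-\ka}, & [u(r)]_r\le C\e r^{\beta-\alpha-\ka},\\[2pt]
|u_t(r)|_p^p\le C\e^pr^{-\ka-d_1},\qquad & |u(r)|_q^q\le C\e^qr^{-\ka-d_2}.
\end{array}
\end{equation}
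For $1\le r\le R$, using also Proposition \ref{prop:low}, we obtain
\begin{equation}\label{outer}
\begin{array}{l}
[u_t(r)]_r+|u_t(r)|_p\le C\e r^{-\ka},\qquad [u(r)]_r\le C\e r^{-\ka}\log(2r),\\[2pt]
|u(r)|_q\le Cr^{-\ka}\{\e+N\e^\ell Q(r)\}.
\end{array}
\end{equation}
Together with (\ref{chain}), these estimates yield
\begin{equation}\label{Finner}
r^\ka\left\{[F(u)(r)]_r+|F(u)(r)|_1\right\}\le C\e^pr^{-d_1}+C\e^qr^{-d_2}
\qquad\mbox{for}\ r\le1,
\end{equation}
and, for $1\le r\le R$,
\begin{equation}\label{Fouter}
\begin{array}{l}
r^\ka[F(u)(r)]_r\le C\e^pr^{-\ka(p-1)}+C\e^qr^{-\ka(q-1)}\log^q(2r),\\[3pt]
r^{\ka\ell}|F(u)(r)|_1\le C\e^\ell+C(N\e^\ell)^qr^{-\ka(q-\ell)}Q(r)^q.
\end{array}
\end{equation}
The function $\Box Z$ vanishes for $r>2$,
and $r^\ka\{[\Box Z(r)]_r+|\Box Z(r)|_1\}\le C\e^\ell$.

Next we look at the cut-off at $t=0$.
For $r>0$, the function $L(V_j)(r)$ is of class $C^2$ and vanishes for $t<0$.
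Hence $u$, $u_t$ and $u_{tt}$ take the values $\e f$, $\e g$ and $\e\Delta f+F_0$ at $t=0$.
It follows that $F(u)-\Box Z$ vanishes at $t=0$ together with its first derivative in $t$.
Therefore the multiplication by $\chi$ does not increase its norm $[\,\cdot\,]_r$.
Integrating (\ref{Finner}) and (\ref{Fouter})
with the help of (\ref{d}) and (\ref{condi1})--(\ref{condi3}), we arrive at
\[
\|V_{j+1}\|_1\le C_0\eta\,\e,\qquad\|V_{j+1}\|_3\le C_0\e^\ell+C_0N^q\eta\,\e^\ell
\]
with a constant $C_0$ independent of $N$ and $\eta$.
Choosing first $N:=2C_0$ and then $\eta$ small, we get (\ref{bound}) for $j+1$.

\vskip10pt\noindent
{\bf The convergence of the sequence $\{u_j\}$.}
\par
The mean value theorem gives
\[
|V_{j+2}-V_{j+1}|\le\chi\left\{a(r)|\p_t(u_{j+1}-u_j)|+b(r)|u_{j+1}-u_j|\right\},
\]
where $a(r):=C\sup_i|\p_tu_i(r)|_\infty^{p-1}$ and $b(r):=C\sup_i|u_i(r)|_\infty^{q-1}$.
By (\ref{inner}), we have $a(r)+rb(r)\le C\eta(r^{-d_1}+r^{-d_2})$ for $r\le1$.
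Hence (\ref{outer}), (\ref{condi1}) and (\ref{condi2}) show that
\[
\int_0^R\{a(r)+\bar rb(r)\}dr\le C\eta.
\]
Since $u_{j+1}-u_j=L(V_{j+1}-V_j)$, Proposition \ref{prop:L2} implies
\begin{equation}\label{contraction}
\|V_{j+2}-V_{j+1}\|_4\le C\eta\|V_{j+1}-V_j\|_4\le\frac12\|V_{j+1}-V_j\|_4
\end{equation}
for small $\eta$. We now fix $\eta$.

By Proposition \ref{prop:L2} again, $u_j(r)$ and $\p_tu_j(r)$ converge in $L^2_{\rm loc}(\R)$,
locally uniformly in $r>0$.
They are also Lipschitz in $t$, uniformly in $j$ and locally uniformly in $r>0$.
Hence $u_j\to u$ and $\p_tu_j\to u_t$ locally uniformly in $\{x\ne0\}$ for some $u$.
From (\ref{Finner}) and $\alpha>1$, we get $|F(u_j)|\le C|x|^{-\ka}$ for $|x|\le1$,
and $|x|^{-\ka}$ is locally square integrable in $\R^n$.
Thus $F(u_j)\to F(u)$ in $C([0,T];L^2)$ for every finite $T\le R-1$.
Passing to the limit in (\ref{picard}), we find that $u$ solves (\ref{integral}).
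So it is a radial energy solution on $[0,T]$.

\vskip10pt\noindent
{\bf Completion of the proof.}
\par
Let $0<c\le1$ and $R:={\cal T}(\e,c)+2$.
Then $R\le2{\cal T}(\e,c)$ for small $\e$, and $R=\infty$ in the case of Theorem \ref{thm:global}.
It is enough to verify (\ref{condi1})--(\ref{condi3})
when first $c$ and then $\e$ are taken small.

The condition (\ref{condi1}) follows directly from $R\le2T_G$.
The integral in (\ref{condi2}) is bounded if $\ka(q-1)>1$.
Otherwise, put $\theta:=1-\ka(q-1)\ge0$, so that $\Gamma(q,q)=2(1+q\theta)$.
By $R\le2T_S$, the left-hand side of (\ref{condi2}) is then at most
\[
C\e^{q-1}R^\theta\log^{q+1}(4R)\le C\e^{(q-1)/(1+q\theta)}|\log\e|^{q+1},
\]
which tends to $0$.

Finally, let $I$ be the left-hand side of (\ref{condi3}), and set
\[
\mu:=1-\ka(q-\ell),\qquad\gamma:=\mu-kq=\frac12\Gamma(\ell,q).
\]
If $\gamma>0$, then $R\le2T_*$ for $\ell=p$, and $R\le2T_S$ for $\ell=q$, give
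\begin{equation}\label{key}
\e^{\ell(q-1)}R^\gamma\le(2c)^\gamma.
\end{equation}
We distinguish the following cases.
\begin{itemize}
\item
Let $k>1/q$, or let $k=1/q$ and $\ell<q$. Then $I\le C\e^{\ell(q-1)}$.
\item
Let $k=1/q$ and $\ell=q$. This means $q=q_S$, so that $q\le2$ and $q_*=q$.
Hence $I=\e^{q(q-1)}\log(2R)\le c+\e^{q(q-1)}\log4$.
\item
Let $0<k<1/q$. Then $I=\e^{\ell(q-1)}\sup_{1\le r\le R}r^\gamma$.
This equals $\e^{\ell(q-1)}$ if $\gamma\le0$,
which includes the curve (\ref{curve}).
If $\gamma>0$, we use (\ref{key}).
\item
Let $k\le0$ and $\mu>0$. Then $\gamma>0$ and
\[
r^{-\ka(q-\ell)}Q(r)^q\le r^\mu(2R)^{-kq}\log^q(2R/r)\le CR^\gamma,
\]
so that (\ref{key}) applies again.
\item
Let $k\le0$ and $\mu\le0$. Then $\ell=p<q$, and (\ref{condi1}) gives
\[
I\le\e^{p(q-1)}\left(\int_1^{2R}\rho^{-\ka(p-1)}d\rho\right)^q\le\eta^q\e^{q-p}.
\]
\end{itemize}
In every case, $I\le\eta$ for small $c$ and $\e$.
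Theorem \ref{thm:global} and Theorem \ref{thm:lower} are proved.
\hfill$\Box$

\begin{rem}\rm
The solution inherits the pointwise bounds in (\ref{inner}) and (\ref{outer}).
The argument for (\ref{contraction}) shows that it is the only radial energy solution
with these bounds. We do not claim that it is bounded near $x=0$.
\end{rem}

\section{Proofs of Propositions \ref{prop:high}, \ref{prop:low} and \ref{prop:L2}}

We begin with a representation of $L$ on radial functions.
Let $\widehat\varphi(\tau):=\int e^{-it\tau}\varphi(t)dt$, $\nu:=(n-2)/2$,
$r_-:=\min\{r,\rho\}$ and $r_+:=\max\{r,\rho\}$.
Suppose first that $V$ is smooth and compactly supported.
For ${\rm Im}\,\tau<0$, the function $\widehat U$ is the decaying solution of
$(-\Delta-\tau^2)\widehat U=\widehat V$.
Solving this Bessel equation and letting ${\rm Im}\,\tau\to0$, we get the standard formula
\begin{equation}\label{rep}
\widehat U(r,\tau)=\int_0^\infty G(r,\rho,\tau)\widehat V(\rho,\tau)d\rho,
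\end{equation}
where $G(r,\rho,-\tau)=\overline{G(r,\rho,\tau)}$ and, for $\tau>0$,
\[
G(r,\rho,\tau)=-\frac{i\pi}{2}\rho^{n-1}r_+^{2-n}
\cdot(\tau r_-)^{-\nu}J_\nu(\tau r_-)\cdot(\tau r_+)^\nu H^{(2)}_\nu(\tau r_+).
\]
The series at $0$ and the asymptotic expansions at infinity of the Bessel functions
(see \cite[Chapters III and VII]{Watson}) show that, for $z>0$ and $j=0,1,2$,
\[
\begin{array}{ll}
z^{-\nu}J_\nu(z)=e^{iz}a_+(z)+e^{-iz}a_-(z),\quad & |(z\p_z)^ja_\pm(z)|\le C(1+z)^{-\ka},\\[3pt]
z^\nu H_\nu^{(2)}(z)=e^{-iz}a_0(z), & |(z\p_z)^ja_0(z)|\le C(1+z)^{\ka-1}.
\end{array}
\]
Consequently,
\begin{equation}\label{symbol}
G=\sum_\pm e^{-i\tau(r_+\pm r_-)}G_\pm,\qquad
|(\tau\p_\tau)^jG_\pm|\le CK_{|\tau|}(r,\rho)\quad(j=0,1,2),
\end{equation}
where
\[
K_\la(r,\rho):=\rho^{n-1}r_+^{2-n}(1+\la r_-)^{-\ka}(1+\la r_+)^{\ka-1}.
\]
Put $X(s):=\min\{1,\la s\}$. Since $n-1=2\ka$, we have
\[
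\la K_\la(r,\rho)\le C(\rho/r)^\ka X(r_-)^\ka X(r_+)^{1-\ka}.
\]
Considering $\rho\le r$ and $\rho\ge r$ separately, we deduce that
\begin{eqnarray}
\la K_\la(r,\rho)&\le&C(\rho/r)^\ka X(r)\min\{1,\rho/\sigma\}^\ka,
\qquad\sigma=\min\{r,1/\la\},\label{K1}\\
\la K_\la(r,\rho)X(\rho)^\alpha&\le&C(\rho/r)^\ka X(r)^{\beta_0}.\label{K2}
\end{eqnarray}
For (\ref{K2}), observe that $X(r_-)^\ka X(r_+)^{1-\ka}X(\rho)^\alpha$
is at most $X(r)^{\alpha+1}$ if $\rho\le r$,
and equals $X(r)^\ka X(\rho)^{\alpha+1-\ka}\le X(r)^{\beta_0}$ if $\rho\ge r$.

By (\ref{K1}), we have $|\tau G|+r^{-1}|G|\le C(\rho/r)^\ka$. Plancherel's theorem gives
\begin{equation}\label{L2}
|W(r)|_2+r^{-1}|U(r)|_2\le Cr^{-\ka}\int_0^\infty\rho^\ka|V(\rho)|_2\,d\rho.
\end{equation}
By density, (\ref{rep}) and (\ref{L2}) extend to all radial $V$
which vanish for $t<0$ and make the last integral finite.
This is the case when ${\cal N}<\infty$.

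\vskip10pt\noindent
{\bf Proof of Proposition \ref{prop:L2}.}
\par
The values of $U$ for $t<s$ depend only on those of $V$ for $t<s$.
Hence (\ref{L2}) remains true with $L^2(0,s)$ in place of $L^2(\R)$ on both sides.
We take the norm of $L^2((0,\infty),2e^{-2s}ds)$ in this inequality.
In view of Minkowski's inequality and
\[
\int_0^\infty2e^{-2s}\|\varphi\|_{L^2(0,s)}^2ds=\int_0^\infty e^{-2t}|\varphi(t)|^2dt,
\]
we get the claim with $r$ in place of $\bar r$.
Moreover, $\int e^{-2t}U^2dt=\int e^{-2t}UWdt$ implies $|e^{-t}U(r)|_2\le|e^{-t}W(r)|_2$.
This settles the case $r\ge1$.
\hfill$\Box$

\vskip10pt\noindent
{\bf Proof of Proposition \ref{prop:high}.}
\par
Let $P_\la$, $\la\in2^{\bf Z}$, be a smooth dyadic partition of unity in the variable $\tau$,
so that $P_\la$ localizes to $\la/2\le|\tau|\le2\la$.
We use the standard facts
\begin{equation}\label{LP}
|P_\la\varphi|_m\le C\la^{1-1/m}|P_\la\varphi|_1,\qquad
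C^{-1}[\varphi]\le\sup_\la\la^\alpha|P_\la\varphi|_\infty\le C[\varphi].
\end{equation}
Multiply $G_\pm$ by a smooth cut-off to $\la/4\le|\tau|\le4\la$.
By (\ref{symbol}) and two integrations by parts,
the inverse Fourier transform of the product is bounded by
$CK_\la\,\la(1+\la|t|)^{-2}$.
The same holds for $\tau G_\pm/\la$,
and the exponential factors in (\ref{symbol}) are only translations in $t$.
Therefore, for $m=1$ and $m=\infty$,
\begin{equation}\label{block}
|P_\la W(r)|_m+\la|P_\la U(r)|_m
\le C\int_0^\infty\la K_\la(r,\rho)|P_\la V(\rho)|_m\,d\rho.
\end{equation}
For $\sigma>0$, define the non-increasing function
\[
M(\sigma):=\int_0^\infty\min\{1,\rho/\sigma\}^\ka\rho^\ka|V(\rho)|_1\,d\rho\le\|V\|_2.
\]
Then (\ref{K1}) and (\ref{block}) yield
\begin{equation}\label{block1}
|P_\la W(r)|_1+\la|P_\la U(r)|_1\le Cr^{-\ka}X(r)M(\min\{r,1/\la\}).
\end{equation}
On the other hand,
\[
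|P_\la V(\rho)|_\infty\le C\min\{\bar\rho,1/\la\}^\alpha[V(\rho)]_\rho
\le C\la^{-\alpha}X(\rho)^\alpha[V(\rho)]_\rho,
\]
so that (\ref{K2}) and (\ref{block}) yield
\begin{equation}\label{block2}
|P_\la W(r)|_\infty+\la|P_\la U(r)|_\infty\le Cr^{-\ka}\la^{-\alpha}X(r)^{\beta_0}\|V\|_1.
\end{equation}
We normalize ${\cal N}=1$ and sum these estimates over $\la$.

Consider $W$ first. The bound for $[W(r)]$ is immediate from (\ref{block2}).
By (\ref{LP}), (\ref{block1}), (\ref{block2}) and H\"older's inequality,
\[
|P_\la W(r)|_m\le Cr^{-\ka}\min\{\la,\ \la^{-\alpha}X(r)^{\beta_0}\}^{1-1/m}.
\]
The sum over $\la$ is at most $Cr^{-\ka}$.
Since $\beta_0>\alpha$, the second entry of the minimum alone
also gives the bound $Cr^{-\ka}r^{\alpha(1-1/m)}$.

Next consider $U$ for $r\ge1$. The same inequalities show that
\[
|P_\la U(r)|_\infty\le Cr^{-\ka}\min\{X(r),\la^{-1-\alpha}\}.
\]
This implies $|U(r)|_\infty\le Cr^{-\ka}\log(2r)$ and $[U(r)]\le Cr^{-\ka}$.

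Finally, consider $U$ for $r\le1$.
Since $X(r)^{\beta_0}\le X(r)\le\la r$, (\ref{block1}) and (\ref{block2}) give
\begin{equation}\label{small}
|P_\la U(r)|_1\le Cr^{1-\ka},\qquad[U(r)]\le Cr^{1-\ka}.
\end{equation}
We claim that, for some $\delta>0$,
\begin{equation}\label{claim}
|P_\la U(r)|_\infty\le Cr^{\beta-\ka}\min\{\la,1/\la\}^\delta.
\end{equation}
For $\la\ge1$, this follows from (\ref{block2}),
$X(r)^{\beta_0}\le(\la r)^\beta$ and $\beta<\alpha+1$.
For $\la\le1$, we have $K_\la(r,\rho)\le CK_1(r,\rho)$ because $r_-\le1$.
Hence (\ref{block}), and (\ref{K2}) with $\la=1$, give
\[
|P_\la U(r)|_\infty\le C\int_0^\infty K_1(r,\rho)\bar\rho^\alpha[V(\rho)]_\rho\,d\rho
\le Cr^{\beta_0-\ka}.
\]
We also have $|P_\la U(r)|_\infty\le C\la r^{1-\ka}$ by (\ref{LP}) and (\ref{small}).
As $1<\beta<\beta_0$, a weighted geometric mean of these two bounds proves (\ref{claim}).
Interpolating between (\ref{small}) and (\ref{claim}) and summing over $\la$,
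we obtain the bound for $|U(r)|_m$.

Each of $P_\la U$ and $P_\la W$ is continuous for $r>0$ by dominated convergence.
The series converge locally uniformly in $r>0$, so that $U$ and $W$ are continuous.
\hfill$\Box$

\vskip10pt\noindent
{\bf Proof of Proposition \ref{prop:low}.}
\par
We have
\begin{equation}\label{besov}
|\varphi|_q\le C\Big(\sum_\la|P_\la\varphi|_q^{q_*}\Big)^{1/q_*}.
\end{equation}
For $q>2$, this is the triangle inequality.
For $q\le2$, take enlarged projections $\tilde P_\la$ with $\tilde P_\la P_\la=P_\la$.
The map $(\varphi_\la)\mapsto\sum\tilde P_\la\varphi_\la$ is bounded
from $l^1(L^1)$ to $L^1$ and from $l^2(L^2)$ to $L^2$,
and (\ref{besov}) follows by interpolation.

By (\ref{LP}) and (\ref{block1}),
\[
|P_\la U(r)|_q\le Cr^{-\ka}\la^{-1/q}X(r)M(\min\{r,1/\la\}).
\]
The terms with $\la<1/r$ form a geometric series with sum at most $Cr^{-\ka}r^{1/q}M(r)$.
Writing $\sigma=1/\la$ in the other terms and using the monotonicity of $M$, we obtain
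\begin{equation}\label{sum}
|U(r)|_q\le Cr^{-\ka}\Big(\sum_{\sigma\in2^{\bf Z},\ \sigma\le r}
\{\sigma^{1/q}M(\sigma)\}^{q_*}\Big)^{1/q_*}.
\end{equation}
Put $k':=\min\{k,1\}<\ka$ and $\omega(\sigma):=\int_\sigma^{2R}\rho^{-1-k'}d\rho$.
Note that $\sigma^{-k'}\le C\omega(\sigma)$ for $1\le\sigma\le R$,
and that $\rho^\ka|V(\rho)|_1\le\|V\|_3\rho^{-1-k'}$ for $\rho\ge1$.
Hence, for $1\le\sigma\le R$,
\[
M(\sigma)\le\|V\|_3\left(\sigma^{-\ka}+\sigma^{-\ka}\int_1^\sigma\rho^{\ka-1-k'}d\rho
+\int_\sigma^R\rho^{-1-k'}d\rho\right)\le C\|V\|_3\,\omega(\sigma).
\]
Similarly, $M(\sigma)\le C\|V\|_3\,\omega(1)$ for $\sigma\le1$.

If $k>0$, then $\omega(\sigma)\le C\sigma^{-k'}$,
and (\ref{sum}) gives the last three cases of $Q$. If $k\le0$, then
\[
\omega(\sigma)\le\omega(r)+r^{-k}\log(r/\sigma)\le C\omega(r)\{1+\log(r/\sigma)\}
\qquad\mbox{for}\ 1\le\sigma\le r,
\]
so that (\ref{sum}) is bounded by $C\|V\|_3r^{-\ka}r^{1/q}\omega(r)$.
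This is the first case.
\hfill$\Box$

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Theorem \ref{thm:upper} collects the upper bounds of
\cite{Zhou01,Takamura15,TW11,ZH14,HZ14}.
We give a proof for our class of solutions, and claim no novelty for it.
The test functions are those of \cite{YZ06,ZH14},
and the way they are used follows \cite{LT19,ISW19}.

\vskip10pt\noindent
{\bf Proof of Theorem \ref{thm:upper}.}
Let $u$ be an energy solution on $[0,T]$. We may assume that $T$ is large.
For every $\Psi\in C^2$, we have
\begin{equation}\label{identity}
\frac{d}{dt}\int(u_t\Psi-u\Psi_t)dx=\int\{F(u)\Psi-u\Box\Psi\}dx.
\end{equation}
Let $\phi(x):=\int_{S^{n-1}}e^{x\cdot y}dS_y$.
Then $\Delta\phi=\phi$, and $\phi$ is comparable to $(1+|x|)^{-\ka}e^{|x|}$.
The free wave $\psi:=e^{-t}\phi$ satisfies
\begin{equation}\label{psi}
\int_{|x|\le t+1}\psi^mdx\le Ct^{\ka(2-m)}\qquad\mbox{for}\ m\ge1,\ t\ge1.
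\end{equation}
Set $Y:=\int(u_t+u)\psi\,dx$ and $h:=\int u\psi\,dx$.
Then $Y'=\int F(u)\psi\,dx\ge0$, $h'+2h=Y$, $0\le h(0)\le Y(0)$ and $Y(0)\ge c\e$.
Solving for $h$, we get $Y(0)/3\le h(t)\le2Y(t)/3$ for $t\ge1$. Thus
\begin{equation}\label{seed0}
\int u\psi\,dx\ge c\e,\qquad\int u_t\psi\,dx\ge\frac{Y(t)}{3}\ge c\e\qquad\mbox{for}\ t\ge1.
\end{equation}
H\"older's inequality and (\ref{psi}) now give $Y'\ge ct^{-\ka(p-1)}Y^p$ for $t\ge1$.
Hence $\e^{p-1}\int_1^Tt^{-\ka(p-1)}dt\le C$, which is the bound $T_G$.

From (\ref{psi}) and (\ref{seed0}), we also have
\begin{equation}\label{seed}
\int|u_t|^pdx\ge c\e^pt^{\ka(2-p)},\qquad\int|u|^qdx\ge c\e^qt^{\ka(2-q)}
\qquad\mbox{for}\ t\ge1.
\end{equation}
Let $q':=q/(q-1)$, and let $\xi\ge0$ be smooth with $\xi(t)=1$ for $t\le1/2$
and $\xi(t)=0$ for $t\ge1$.
Take $\Psi=\xi(t/S)^{2q'}$ with $1\le S\le T$ in (\ref{identity}).
Since $|\Psi_{tt}|\le CS^{-2}\Psi^{1/q}$ and $g\ge0$, Young's inequality gives
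\begin{equation}\label{test}
\int_0^{S/2}\!\!\int F(u)dxdt\le CS^{n+1-2q'}.
\end{equation}
Comparing (\ref{test}) for $S=T$ with (\ref{seed}), we find
$\e^sT^{\Gamma(s,q)/\{2(q-1)\}}\le C$ for $s=p$ and $s=q$.
These are the bounds $T_*$, and $T_S$ for $q<q_S$.

It remains to treat $q=q_S$, that is, $\ka q(q-1)=q+1$.
Put $b:=\ka-1/q=n+1-2q'$ and
\[
\Phi(x,t):=\int_0^1e^{-z(t+2)}\phi(zx)z^{b-1}dz,\qquad
y(S):=S^{-b}\int_{S/2}^S\!\int|u|^qdxdt.
\]
By (\ref{seed}) and (\ref{test}), we have $c\e^q\le y(S)\le C$ for $2\le S\le T/2$.
The function $\Phi$ is a free wave with $\Phi_t<0$.
Treating $2|x|\le t+2$ and $2|x|\ge t+2$ separately, we see that, for $|x|\le t+1$,
\[
\Phi\ge c(t+2)^{-b},\qquad
\frac{\Phi}{t+2}+|\Phi_t|\le C(t+2)^{-\ka}(t+2-|x|)^{-1/q'}.
\]
Take $\Psi=\xi(t/S)\Phi$ in (\ref{identity}).
The contribution of the data is non-negative, so that H\"older's inequality gives
\[
\int_0^{S/2}\!\!\int F(u)\Phi\,dxdt
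\le CS^{-1-\ka}\{S^by(S)\}^{1/q}(S^n\log S)^{1/q'}=Cy(S)^{1/q}(\log S)^{1/q'}.
\]
Set $J(S):=\int_2^Sy(s)s^{-1}ds$. By Fubini's theorem and $y\le C$,
\[
J(S)\le C\int_0^{S/2}\!\!\int F(u)\Phi\,dxdt+Cy(S)\le Cy(S)^{1/q}(\log S)^{1/q'}.
\]
In the variable $z=\log S$, this reads $dJ/dz\ge cz^{1-q}J^q$,
while $J\ge c\e^q(z-\log2)$.
Let $z_0:=\log(T/2)$. An integration over $[z_0/2,z_0]$ yields
$(\e^qz_0)^{1-q}\ge cz_0^{2-q}$, that is, $z_0\le C\e^{-q(q-1)}$.
This is the bound $T_S$ for $q=q_S$.
\hfill$\Box$

\end{document}
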